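\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem,tikz-cd}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{leftmargin=*,label=\roman*),ref=\roman*)}

\newtheorem*{mainthm}{Main theorem}
\newtheorem*{principle}{Detection principle}
\swapnumbers
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{construction}[proposition]{Construction}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
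\newcommand{\B}{\mathrm B}
\newcommand{\D}{\mathrm D}
\newcommand{\bS}{\mathbb S}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spf}{\mathrm{Sp}^{\mathrm f}}
\newcommand{\Qu}{Q^{\mathrm u}}
\newcommand{\hC}{\mathrm{hC}_2}
\newcommand{\tC}{\mathrm{tC}_2}
\newcommand{\Cat}{\mathrm{Cat}_\infty}
\newcommand{\Catx}{\mathrm{Cat}^{\mathrm{ex}}_\infty}
\newcommand{\Cath}{\mathrm{Cat}^{\mathrm h}_\infty}
\newcommand{\Catp}{\mathrm{Cat}^{\mathrm p}_\infty}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Funx}{\operatorname{Fun}^{\mathrm{ex}}}
\newcommand{\Funq}{\operatorname{Fun}^{\mathrm q}}
\newcommand{\nat}{\operatorname{nat}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Mul}{\operatorname{Mul}}
\newcommand{\Hyp}{\operatorname{Hyp}}

\title[Poincaré $\infty$-categories and their functor categories]{Detecting Poincaré $\infty$-categories\\ by their functor categories}
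\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Calmès, Dotto, Harpaz, Hebestreit, Land, Moi, Nardin, Nikolaus and Steimle that Poincaré $\infty$-categories form a bicomplete, closed symmetric monoidal $\infty$-category.

The new ingredient is a detection principle: a hermitian $\infty$-category is Poincaré exactly when the internal mapping functor out of it preserves Poincaré $\infty$-categories and Poincaré functors. This reduces the assertions about tensor products and colimits to the easier ones about functor categories and limits. In particular, the cross effect of a tensor product or of a colimit never has to be computed.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Unimodular forms over a commutative ring can be added and multiplied, and the module of homomorphisms between two of them carries a unimodular form again. The same operations are available one categorical level higher. Following Lurie \cite{Lur11}, one replaces a module by a small stable $\infty$-category $\C$ and a form by a quadratic functor $Q\colon \C\op\to\Sp$. The pair $(\C,Q)$ is called a \emph{hermitian $\infty$-category}. It is called \emph{Poincaré} if the cross effect of $Q$ is represented by an equivalence $\D\colon\C\op\to\C$. Poincaré $\infty$-categories and duality preserving functors form a non-full subcategory $\Catp$ of the $\infty$-category $\Cath$ of hermitian $\infty$-categories.

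The foundations of this theory were laid in \cite{CDH}. That paper contains many results and singles out none in its introduction. We take as its main theorem the structure theorem announced in its abstract, which in full is the conjunction of Theorem~5.2.7, Propositions~6.1.2, 6.1.4 and~6.2.7, and Corollaries~5.1.4 and~6.2.14 there. It underlies, for example, the multiplicative structures on Grothendieck-Witt and $\mathrm L$-theory in \cite{CDH4}. The notation in the statement is recalled in \S\ref{sec:pairings} and \S\ref{sec:cath}.

\begin{mainthm}\
\begin{enumerate}
\item\label{main:monoidal} The $\infty$-operad $(\Cath)^\otimes$ is a symmetric monoidal $\infty$-category, with unit $(\Spf,\Qu)$ and tensor product
\[
(\C,Q)\otimes(\C',Q')=\big(\C\otimes\C',\ \mathrm P_2\beta_!(Q\boxtimes Q')\big).
\]
The forgetful map $(\Cath)^\otimes\to(\Catx)^\otimes$ is a cocartesian fibration of $\infty$-operads, and hence a symmetric monoidal functor.
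\item\label{main:closed} This structure is closed. The internal mapping object from $X=(\C,Q)$ to $Z=(\E,\Phi)$ is
\[
[X,Z]=\big(\Funx(\C,\E),\ f\mapsto\nat(Q,f^*\Phi)\big).
\]
Moreover $\Cath$ has small limits and colimits, and the forgetful functor to $\Catx$ preserves them.
\item\label{main:poincare} The symmetric monoidal structure restricts to $\Catp$, and the duality of a tensor product is the tensor product of the dualities. The restricted structure is closed, with the same internal mapping objects.
\item\label{main:limits} The $\infty$-category $\Catp$ has small limits and colimits, and its inclusion into $\Cath$ preserves them.
\end{enumerate}
\end{mainthm}

\subsection*{Background}
The constructions in the theorem are of two kinds. Limits and functor categories are built by restricting quadratic functors, and their cross effects can be read off directly. Colimits and tensor products are built by left Kan extension, and it is much less clear that their cross effects are representable.

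In \cite{CDH} the second kind is handled by calculation. Left Kan extensions of quadratic functors and their cross effects are studied through pro-objects (\S1.4). Quadratic functors are decomposed into linear and bilinear parts (\S1.3), and a case analysis determines both parts of a tensor product (Proposition~5.1.3). A separate calculation identifies the cross effect of a colimit (Proposition~6.1.4 and Lemma~6.1.5). The coherence of the tensor product is obtained from a symmetric monoidal lax slice, constructed by a representability argument in $\infty$-operads (Lemma~5.2.3).

Heine, Spitzweck and Verdugo have a parallel theory of Waldhausen $\infty$-categories with genuine duality, whose stable examples recover Poincaré $\infty$-categories \cite[\S6.3]{HSV19}. They obtain a closed symmetric monoidal structure in their setting by taking homotopy fixed points of one on exact $\infty$-categories and lifting it along a cocartesian fibration; see \cite[\S7]{HSV19} and the summary in \cite[\S2]{HSV26}.

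\subsection*{The detection principle}
We deduce the second kind of statement from the first, by means of the following result (Theorem~\ref{thm:detection}).

\begin{principle}
A hermitian $\infty$-category $X$ is Poincaré if and only if the functor $[X,-]\colon\Cath\to\Cath$ carries $\Catp$ into $\Catp$.
\end{principle}

Its proof is short: one applies $[X,-]$ to the map of hyperbolic categories induced by a Yoneda embedding. The formal identities
\[
[X\otimes Y,-]\simeq[X,[Y,-]]
\qquad\text{and}\qquad
[\operatorname{colim}_k X_k,-]\simeq\lim\nolimits_k\,[X_k,-]
\]
then show that tensor products and colimits of Poincaré $\infty$-categories are Poincaré. The symmetric monoidal structure on $\Cath$ itself comes from one application of Lurie's Day convolution, taken over the $\infty$-operad of all stable $\infty$-categories. None of the calculations listed above is needed.

We know of no earlier appearance of the detection principle. Controlling tensor products through internal mapping objects is an old idea, familiar from Day's reflection theorem \cite{Day}. Several elementary steps below are taken from \cite{CDH}: the two lemmas of \S\ref{sub:quadratic}, the identification of the unit, the functor category with its duality, and the existence of limits and colimits in $\Cath$. We prove them again and credit them where they occur. Localised Day convolution is used in \cite[\S5.3]{CDH} over a fixed symmetric monoidal $\infty$-category. Our description of dualities by pairings follows \cite[\S5.2.1]{HA} and \cite[\S7.1]{CDH}.

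No result of \cite{CDH} is assumed. The external inputs are general facts about stable $\infty$-categories, cross effects, Day convolution and fibrations, which we state where they are used. The other results of \cite{CDH}, such as the classification of hermitian structures over ring spectra, are not treated here.

\subsection*{Organisation of the paper}
In \S\ref{sec:pairings} we recall the definitions and express the Poincaré conditions through perfect pairings. In \S\ref{sec:cath} we prove parts \ref{main:monoidal} and \ref{main:closed} of the main theorem, which do not involve dualities. In \S\ref{sec:catp} we treat functor categories and limits of Poincaré $\infty$-categories, prove the detection principle, and deduce parts \ref{main:poincare} and \ref{main:limits}.

\section{Poincaré categories and perfect pairings}\label{sec:pairings}

In this section we fix notation. We record two forms of adjunction for bilinear functors in \S\ref{sub:quadratic}, and use them in \S\ref{sub:perfect} to recognise Poincaré $\infty$-categories, functors and objects.

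We write $\hom$ for mapping spectra and $\nat$ for spectra of natural transformations. Restriction and left Kan extension along $f\op$ are denoted by $f^*$ and $f_!$. The stable Yoneda lemma says that $\nat(\hom(-,x),F)\simeq F(x)$ for every exact functor $F\colon\C\op\to\Sp$.

The $\infty$-category $\Catx$ of small stable $\infty$-categories and exact functors has small limits, computed in $\Cat$ \cite[Theorem~1.1.4.4]{HA}, and small colimits \cite[Corollary~4.25]{BGT}. The functors which are exact in each variable define a suboperad $(\Catx)^\otimes\subseteq\Cat^\times$. This is a symmetric monoidal $\infty$-category, obtained by restricting Lurie's tensor product of $\infty$-categories with finite colimits \cite[\S4.8.1]{HA}. We write $\beta\colon\C\times\C'\to\C\otimes\C'$ for the universal binary operation. The universal nullary operation is the sphere $\bS$ in the $\infty$-category $\Spf$ of finite spectra.

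\subsection{Quadratic and bilinear functors}\label{sub:quadratic}

Let $\C\in\Catx$. A functor $Q\colon\C\op\to\Sp$ is \emph{quadratic} if it preserves zero objects and is $2$-excisive, that is, takes strongly cocartesian $3$-cubes to cartesian ones. These conditions say that a small set of finite diagrams is sent to limit diagrams. Hence the full subcategory $\Funq(\C)\subseteq\Fun(\C\op,\Sp)$ of quadratic functors is closed under limits and colimits, and its inclusion has a left adjoint $L$ \cite[Proposition~5.5.4.15]{HTT}. On functors preserving zero objects, $L$ is the $2$-excisive approximation $\mathrm P_2$, since the latter does not change the value at zero.

The \emph{cross effect} $\B_Q$ of a quadratic functor is defined by the natural splitting
\[
Q(x\oplus y)\simeq Q(x)\oplus Q(y)\oplus\B_Q(x,y).
\]
It is symmetric in $x$ and $y$, and its formation commutes with limits, colimits and restriction along exact functors. A functor $M\colon\C\op\times\C\op\to\Sp$ is \emph{bilinear} if it is exact in each variable, and we put $M^\Delta(x)=M(x,x)$. The fold map $x\oplus x\to x$ induces a transformation $Q\to\B_Q^\Delta$. We use three facts from Goodwillie calculus: $\B_Q$ is bilinear, $M^\Delta$ is quadratic for bilinear $M$, and $Q$ is exact if and only if $\B_Q=0$; see \cite[6.1.3.22, 6.1.3.5 and 6.1.4.10]{HA}.

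\begin{lemma}[{cf.\ \cite[Lemma~1.1.7]{CDH}}]\label{lem:diagonal}
For $Q$ quadratic and $M$ bilinear there are natural equivalences
\[
\nat(\B_Q,M)\simeq\nat(Q,M^\Delta)
\qquad\text{and}\qquad
\nat(M,\B_Q)\simeq\nat(M^\Delta,Q).
\]
The first restricts a transformation to the diagonal and precomposes it with $Q\to\B_Q^\Delta$.
\end{lemma}

\begin{proof}
The direct sum functor is left and right adjoint to the diagonal of $\C\op$, so restriction along it is left and right adjoint to $(-)^\Delta$. This gives both formulas with $\pr_1^*Q\oplus\pr_2^*Q\oplus\B_Q$ in place of $\B_Q$. Now $\pr_1$ is left and right adjoint to $x\mapsto(x,0)$, and $M(-,0)=0$. The mapping spectra between $\pr_1^*Q$ and $M$ therefore vanish in both directions. The same holds for $\pr_2$.
\end{proof}

\begin{lemma}[{cf.\ \cite[Lemma~1.2.4]{CDH}}]\label{lem:yoneda}
For exact functors $\D\colon\C\op\to\C$, $f\colon\C\to\E$ and $h\colon\C\op\to\E$ there is a natural equivalence
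\[
\nat\big(\hom_\C(-,\D-),\hom_\E(f-,h-)\big)\simeq\nat(f\D,h).
\]
It sends $\theta$ to the transformation with components $\theta(\id_{\D y})\colon f\D y\to hy$.
\end{lemma}

\begin{proof}
By the Yoneda lemma, evaluation on the identity is an equivalence
\[
\nat\big(\hom_\C(-,\D y),\hom_\E(f-,hy')\big)\simeq\hom_\E(f\D y,hy'),
\]
natural in $y$ and $y'$. Take the end over these two variables.
\end{proof}

\subsection{Perfect pairings}\label{sub:perfect}

The $\infty$-category $\Cath$ is the total space of the cartesian fibration over $\Catx$ classified by $\C\mapsto\Funq(\C)$. Its objects are pairs $X=(\C,Q)$, and we write $\B_X=\B_Q$. A morphism $X\to Z=(\E,\Phi)$, or \emph{hermitian functor}, is an exact functor $f\colon\C\to\E$ with a transformation $\eta\colon Q\to f^*\Phi$. It induces a transformation $\B_\eta\colon\B_X\to\B_Z(f-,f-)$. A \emph{hermitian object} of $X$ is an object $x$ with a point $q\in\Omega^\infty Q(x)$.

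One calls $X$ \emph{non-degenerate} if every $\B_X(-,y)$ is representable. Then $\B_X(x,y)\simeq\hom(x,\D_Xy)$ for an exact functor $\D_X\colon\C\op\to\C$, the \emph{duality}. The symmetry of $\B_X$ makes $\D_X\op$ left adjoint to $\D_X$, with unit $\ev\colon\id\to\D_X\D_X\op$. One calls $X$ \emph{Poincaré} if $\ev$ is an equivalence. This holds if and only if $\D_X$ is an equivalence. It also holds as soon as there is any equivalence $\D_X\D_X\op\simeq\id$, since passing to opposites then gives $\D_X\op\D_X\simeq\id$.

Let $X$ and $Z$ be Poincaré. A hermitian functor $(f,\eta)\colon X\to Z$ is \emph{Poincaré} if the transformation $f\D_X\to\D_Zf\op$ corresponding to $\B_\eta$ under Lemma~\ref{lem:yoneda} is an equivalence. A hermitian object $(x,q)$ is \emph{Poincaré} if the image of $q$ in $\Omega^\infty\B_X(x,x)\simeq\Map(x,\D_Xx)$ is an equivalence. Poincaré $\infty$-categories and Poincaré functors form the subcategory $\Catp\subseteq\Cath$. It contains every equivalence of $\Cath$ whose source is Poincaré.

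\begin{definition}
A \emph{pairing} in a hermitian $\infty$-category $X$ is a triple $(x,y,b)$ with $b\in\Omega^\infty\B_X(x,y)$. It is \emph{perfect} if both induced transformations
\[
\hom(-,x)\to\B_X(-,y)\qquad\text{and}\qquad\hom(-,y)\to\B_X(x,-)
\]
are equivalences.
\end{definition}

\begin{lemma}\label{lem:perfect}\
\begin{enumerate}
\item A hermitian $\infty$-category $X$ is Poincaré if and only if every object $y$ belongs to a perfect pairing $(x,y,b)$. In that case the perfect pairings with given $y$ form a contractible space, and a pairing is perfect if and only if the map $x\to\D_Xy$ classifying it is an equivalence.
\item A hermitian functor between Poincaré $\infty$-categories is Poincaré if and only if it preserves perfect pairings. A hermitian object is Poincaré if and only if its underlying pairing is perfect.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $y$, a pairing satisfying the first condition of the definition is a representation of $\B_X(-,y)$. The space of these is empty or contractible, and it is non-empty for all $y$ exactly when $X$ is non-degenerate. It then contains the tautological pairing $(\D_Xy,y,\id)$, for which the second condition says that $\ev_y$ is an equivalence. This proves the first part, and with it the assertion about objects. Finally, by Lemma~\ref{lem:yoneda} the component $f\D_Xy\to\D_Zfy$ classifies the image of the tautological pairing under $(f,\eta)$.
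\end{proof}

\begin{example}\label{ex:hyp}
For $\E\in\Catx$, the \emph{hyperbolic category} $\Hyp(\E)$ is $\E\times\E\op$ with the quadratic functor $(a,a')\mapsto\hom_\E(a,a')$. Its cross effect is
\[
\B\big((a,a'),(b,b')\big)=\hom_\E(a,b')\oplus\hom_\E(b,a'),
\]
so it is Poincaré with duality $(b,b')\mapsto(b',b)$. A fully faithful exact functor $j\colon\C\to\E$ identifies $\Hyp(\C)$ with a full subcategory of $\Hyp(\E)$ that is closed under the duality and carries the restricted quadratic functor. Thus $j$ induces a Poincaré functor $\Hyp(j)$.
\end{example}

\section{The category of hermitian categories}\label{sec:cath}

In this section we prove parts \ref{main:monoidal} and \ref{main:closed} of the main theorem. The tensor product and the internal mapping objects both come from the following observation. We write $(F\boxtimes G)(x,y)=F(x)\otimes G(y)$.

\subsection{Construction of the symmetric monoidal structure}

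\begin{lemma}\label{lem:curry}
Let $m\colon\J\times\K\to\E$ be a functor of small $\infty$-categories, and let $G\colon\K\op\to\Sp$ and $\Phi\colon\E\op\to\Sp$ be functors. Put $\Phi^G(x)=\nat(G,m(x,-)^*\Phi)$. Then
\[
\nat(F\boxtimes G,m^*\Phi)\simeq\nat(F,\Phi^G)
\]
naturally in $F\colon\J\op\to\Sp$. If $\J$ and $\E$ are stable, $m$ is exact in the first variable and $\Phi$ is quadratic, then $\Phi^G$ is quadratic.
\end{lemma}

\begin{proof}
The formula is the adjunction between $-\otimes G\colon\Sp\to\Fun(\K\op,\Sp)$ and $\nat(G,-)$, applied objectwise over $\J\op$. Under the further hypotheses, the functor $x\mapsto m(x,-)^*\Phi$ preserves zero objects and is $2$-excisive, because both properties can be checked at each object of $\K$. Composition with the limit preserving functor $\nat(G,-)$ retains them.
\end{proof}

We use two general theorems on $\cO$-monoidal $\infty$-categories, that is, cocartesian fibrations of $\infty$-operads over an arbitrary $\infty$-operad $\cO^\otimes$.

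\smallskip\noindent
\emph{Day convolution} \cite[Construction~2.2.6.7, Remark~2.2.6.8 and Proposition~2.2.6.16]{HA}; see also \cite{Gla,Win}. Let $\U$ and $\V$ be $\cO$-monoidal. Suppose that the fibres of $\U$ are small, that those of $\V$ are cocomplete, and that the operations of $\V$ preserve small colimits in each variable. Then there is an $\cO$-monoidal $\infty$-category $\Fun^\cO(\U,\V)$ such that operad maps $\cO'\to\Fun^\cO(\U,\V)$ over $\cO$ correspond naturally to operad maps $\cO'\times_\cO\U\to\V$ over $\cO$. Its fibre over a colour $o$ is $\Fun(\U_o,\V_o)$. An operation $m$ sends $(F_i)_i$ to the left Kan extension of $m_\V\circ\prod_iF_i$ along $m_\U$.

\smallskip\noindent
\emph{Localisation} \cite[Proposition~2.2.1.9]{HA}. Let $\cP$ be $\cO$-monoidal, with a reflective full subcategory given in each fibre. Suppose that every operation sends tuples of maps inverted by the reflections to maps inverted by the reflection. Then the full suboperad spanned by these subcategories is $\cO$-monoidal. Its operations are those of $\cP$ followed by the reflection.

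\begin{construction}\label{con:operad}
Take $\cO^\otimes=(\Catx)^\otimes$, regarded as an $\infty$-operad in a larger universe. Let $\U$ be the $\cO$-monoidal $\infty$-category classified by the operad map
\[
(\Catx)^\otimes\subseteq\Cat^\times\xrightarrow{(-)\op}\Cat^\times ,
\]
and let $\V$ be the pullback of $\Sp^\otimes$ to $\cO^\otimes$. Put $\cP=\Fun^\cO(\U,\V)$. The colours of $\cP$ are pairs $(\C,F)$ with $F\colon\C\op\to\Sp$ arbitrary. An operation from $(\C_i,F_i)_{i=1}^n$ to $(\E,\Phi)$ consists of a functor $m\colon\prod_i\C_i\to\E$, exact in each variable, and a transformation $F_1\boxtimes\dots\boxtimes F_n\to m^*\Phi$. We define $(\Cath)^\otimes\subseteq\cP^\otimes$ to be the full suboperad on the pairs whose functor is quadratic.
\end{construction}

\begin{remark}
By the universal property of Day convolution, an $\cO'$-algebra in $(\Cath)^\otimes$ is an $\cO'$-algebra in $\Catx$ together with a lax $\cO'$-monoidal functor from its opposite to $\Sp$ which is quadratic at each colour. The $\infty$-operad of \cite[Construction~5.2.6]{CDH} is specified by the same universal property (see Remark~5.2.4 there), so the two agree. Its underlying $\infty$-category is $\Cath$.
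\end{remark}

\begin{proposition}\label{prop:monoidal}
The map $(\Cath)^\otimes\to(\Catx)^\otimes$ is a cocartesian fibration of $\infty$-operads. The pushforward of $(Q_i)_i$ along an operation $m$ is $Lm_!(Q_1\boxtimes\dots\boxtimes Q_n)$.
\end{proposition}

\begin{proof}
By the localisation theorem, it suffices to show that $m_!(F_1\boxtimes\dots\boxtimes F_n)$ preserves $L$-equivalences in each variable, say the first. Put $G=F_2\boxtimes\dots\boxtimes F_n$. For quadratic $\Phi$, Lemma~\ref{lem:curry} gives
\[
\nat(m_!(F_1\boxtimes G),\Phi)\simeq\nat(F_1,\Phi^G)
\]
with $\Phi^G$ quadratic. The right hand side inverts $L$-equivalences in $F_1$.
\end{proof}

Since cocartesian fibrations compose, $(\Cath)^\otimes$ is a symmetric monoidal $\infty$-category and the forgetful functor is symmetric monoidal. The tensor product is the pushforward along $\beta$. The functor $\beta_!(Q\boxtimes Q')$ has value $Q(0)\otimes Q'(0)=0$ at zero, so here $L$ agrees with $\mathrm P_2$. The unit is the pushforward along the nullary operation $\bS$. It is therefore $(\Spf,R)$, where $R$ is characterised by $\nat(R,\Phi)\simeq\Phi(\bS)$ for quadratic $\Phi$.

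To finish part \ref{main:monoidal} we identify $R$ with the functor $\Qu$ of \cite{CDH}. For finite spectra put $x^\vee=\hom(x,\bS)$ and $M(x,y)=x^\vee\otimes y^\vee$. Then $\Qu$ is defined as the pullback
\[
\begin{tikzcd}
\Qu(x)\ar[r]\ar[d]& x^\vee\ar[d]\\
M(x,x)^{\hC}\ar[r]& M(x,x)^{\tC}
\end{tikzcd}
\]
along the Tate diagonal \cite[\S III.1]{NS}. It is an extension of $(-)^\vee$ by $(M^\Delta)_{\hC}$, and so is quadratic. The Tate diagonal of $\bS$ is by construction the composite $\bS\to\bS^{\hC}\to\bS^{\tC}$. This gives a point $u\in\Omega^\infty\Qu(\bS)$ which maps to $1$ in both $\bS^\vee=\bS$ and $M(\bS,\bS)=\bS$.

\begin{lemma}[{cf.\ \cite[Lemma~4.1.1]{CDH}}]\label{lem:unit}
The map $R\to\Qu$ classified by $u$ is an equivalence.
\end{lemma}

\begin{proof}
Let $K$ be its cofibre, so that $\nat(K,\Phi)$ is the fibre of the map $u^*\colon\nat(\Qu,\Phi)\to\Phi(\bS)$. We show that $u^*$ is an equivalence in two cases.

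If $\Phi$ is exact then $\nat(M^\Delta,\Phi)=0$ by Lemma~\ref{lem:diagonal}. Hence $\nat(\Qu,\Phi)\simeq\nat((-)^\vee,\Phi)\simeq\Phi(\bS)$.

Now let $\Phi=N^\Delta$ with $N$ bilinear. The cross effect of $M^\Delta$ is $M(x,y)\oplus M(y,x)$, and $\mathrm C_2$ exchanges the summands. So the right column of the square has vanishing cross effects, and the map $\B_{\Qu}\to M$ adjoint to $\Qu\to M^\Delta$ is an equivalence. Lemma~\ref{lem:diagonal} and the Yoneda lemma in each variable give $\nat(\Qu,N^\Delta)\simeq\nat(M,N)\simeq N(\bS,\bS)$.

In both cases the equivalence is evaluation on the image of $u$, so it is $u^*$. The second case gives $\nat(\B_K,N)=0$ for all bilinear $N$. Thus $\B_K=0$ and $K$ is exact. The first case then gives $\nat(K,K)=0$.
\end{proof}

\subsection{Internal functor categories, limits and colimits}

Let $X=(\C,Q)$ and $Z=(\E,\Phi)$. Apply Lemma~\ref{lem:curry} to the evaluation functor $\Funx(\C,\E)\times\C\to\E$, with $G=Q$. It shows that $f\mapsto\nat(Q,f^*\Phi)$ is quadratic, so that $[X,Z]$ is a hermitian $\infty$-category. The identity of this quadratic functor corresponds to a binary operation $e\colon([X,Z],X)\to Z$.

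\begin{proposition}[{cf.\ \cite[Proposition~6.2.7]{CDH}}]\label{prop:closed}
For all $n\geq0$ and $W_1,\dots,W_n\in\Cath$, composition with $e$ is an equivalence
\[
\Mul(W_1,\dots,W_n;[X,Z])\longrightarrow\Mul(W_1,\dots,W_n,X;Z).
\]
In particular $\Cath$ is closed, with internal mapping objects $[X,Z]$.
\end{proposition}

\begin{proof}
The map lies over the corresponding map for $(\Catx)^\otimes$, which is an equivalence by the exponential law. On fibres it is the equivalence of Lemma~\ref{lem:curry}, with $\J$ the product of the underlying $\infty$-categories of the $W_i$.
\end{proof}

The case $n=0$ identifies hermitian objects of $[X,Z]$ with hermitian functors $X\to Z$. The functoriality of $[-,-]$ is given by pre- and postcomposition. As in any closed symmetric monoidal $\infty$-category, $[-,Z]$ takes colimits to limits, and there is a natural equivalence $[X\otimes Y,Z]\simeq[X,[Y,Z]]$. On hermitian objects the latter is the adjunction equivalence $\Map(X\otimes Y,Z)\simeq\Map(X,[Y,Z])$.

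\begin{proposition}[{cf.\ \cite[Proposition~6.1.2]{CDH}}]\label{prop:cath-limits}
The $\infty$-category $\Cath$ has small limits and colimits, and $\Cath\to\Catx$ preserves them. The limit of a diagram $(\C_k,Q_k)_k$ is $(\lim_k\C_k,\lim_kr_k^*Q_k)$, where the $r_k$ are the projections.
\end{proposition}

\begin{proof}
Consider a cartesian fibration whose base and fibres have small limits, and whose transition functors preserve them. Then the total space has small limits. They are computed by pulling a diagram back to the fibre over its limit in the base and taking the limit there \cite[Proposition~4.3.1.5 and Corollary~4.3.1.11]{HTT}. This statement and its dual both apply. Indeed, $\Cath\to\Catx$ is cartesian and cocartesian, its base and fibres are bicomplete, and its transition functors form adjunctions $Lf_!\dashv f^*$.
\end{proof}

This completes the proof of parts \ref{main:monoidal} and \ref{main:closed}.

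\section{The category of Poincaré categories}\label{sec:catp}

In \S\ref{sub:easy} we check directly that functor categories and limits of Poincaré $\infty$-categories are Poincaré. In \S\ref{sub:detection} we prove the detection principle, and in \S\ref{sub:formal} we use it to treat tensor products and colimits.

\subsection{Functor categories and limits}\label{sub:easy}

Let $X=(\C,Q)$ and $Z=(\E,\Phi)$ be hermitian. For exact $f,g\colon\C\to\E$ we have $(f\oplus g)^*\Phi\simeq f^*\Phi\oplus g^*\Phi\oplus\B_Z(f-,g-)^\Delta$. Applying $\nat(Q,-)$ and Lemma~\ref{lem:diagonal} gives
\begin{equation}\label{eq:cross}
\B_{[X,Z]}(f,g)\simeq\nat\big(\B_X,\B_Z(f-,g-)\big).
\end{equation}
So a pairing $(f,g,\theta)$ in $[X,Z]$ is a natural rule which turns pairings $(x,y,b)$ in $X$ into pairings $(fx,gy,\theta b)$ in $Z$. By the naturality of Lemma~\ref{lem:diagonal}, the pairing underlying a hermitian object $(f,\eta)$ is $\B_\eta$. For the same reason, pre- and postcomposition with hermitian functors act on $\theta$ by composition with the induced maps of cross effects.

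\begin{proposition}[{cf.\ \cite[\S6.2]{CDH}}]\label{prop:internal}\
\begin{enumerate}
\item\label{int:nondeg} If $X$ and $Z$ are non-degenerate, then so is $[X,Z]$, with duality $g\mapsto\D_Zg\op\D_X\op$.
\item\label{int:poinc} If $X$ and $Z$ are Poincaré, then so is $[X,Z]$, and its Poincaré objects are the Poincaré functors. Pre- and postcomposition with Poincaré functors are Poincaré functors.
\end{enumerate}
\end{proposition}

\begin{proof}
Formula \eqref{eq:cross}, Lemma~\ref{lem:yoneda} and the adjunction $\D_X\op\dashv\D_X$ give
\[
\B_{[X,Z]}(f,g)\simeq\nat(f\D_X,\D_Zg\op)\simeq\nat(f,\D_Zg\op\D_X\op).
\]
This proves \ref{int:nondeg}. If $\D_X$ and $\D_Z$ are equivalences, then so is the duality just found, and $[X,Z]$ is Poincaré. A pairing $(f,g,\theta)$ is then perfect if and only if the associated transformation $f\D_X\to\D_Zg\op$ is an equivalence. Its component at $y$ classifies the image under $\theta$ of the tautological pairing $(\D_Xy,y,\id)$. So $\theta$ is perfect if and only if it turns perfect pairings into perfect pairings. The remaining assertions now follow from Lemma~\ref{lem:perfect}.
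\end{proof}

\begin{proposition}\label{prop:limits}
Let $(X_k)_k$ be a small diagram in $\Catp$, and let $X$ be its limit in $\Cath$, with projections $r_k$. Then $X$ and the $r_k$ are Poincaré. A hermitian object of $X$, or a hermitian functor from a Poincaré $\infty$-category to $X$, is Poincaré if and only if its images under all $r_k$ are. In particular $X$ is also the limit in $\Catp$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:perfect} it suffices to show that $X$ is Poincaré, and that a pairing in $X$ is perfect if and only if all its images are. Proposition~\ref{prop:cath-limits} gives
\[
\hom(x,y)\simeq\lim\nolimits_k\hom(r_kx,r_ky)
\qquad\text{and}\qquad
\B_X(x,y)\simeq\lim\nolimits_k\B_{X_k}(r_kx,r_ky).
\]
Hence a pairing with perfect images is perfect.

Now fix $y$. The space of pairings $(x,y,b)$ in $X$ is the limit of the spaces of pairings in $X_k$ with second entry $r_ky$. In each of these spaces the perfect pairings form a contractible component, and the transition maps preserve these components. A limit of contractible spaces is contractible, so there is a pairing $(x,y,b)$ with perfect images. It is perfect, and thus $X$ is Poincaré. Any other perfect pairing with second entry $y$ is equivalent to this one, so it has perfect images too.
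\end{proof}

\subsection{The detection principle}\label{sub:detection}

\begin{theorem}\label{thm:detection}
A hermitian $\infty$-category $X=(\C,Q)$ is Poincaré if and only if $[X,-]$ preserves Poincaré $\infty$-categories and Poincaré functors.
\end{theorem}

\begin{proof}
Necessity is Proposition~\ref{prop:internal}. Suppose conversely that $[X,-]$ has this property.

We first show that $X$ is non-degenerate. Let $\E\subseteq\Funx(\C\op,\Sp)$ be the stable subcategory generated by the representable functors and the functors $\B_X(x,-)$ for $x\in\C$. It is essentially small, and we have exact functors
\[
j\colon\C\to\E,\quad jy=\hom(-,y),
\qquad\qquad
t\colon\C\op\to\E,\quad tx=\B_X(x,-).
\]
By the symmetry of $\B_X$, what we must show is that $t$ factors through the Yoneda embedding $j$.

The underlying $\infty$-category of $[X,\Hyp(\E)]$ is $\Funx(\C,\E)\times\Funx(\C\op,\E)\op$. For an object $(f,g)$ of it, the Yoneda lemma gives
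\[
\B_{\Hyp(\E)}\big((fx,gx),(jy,0)\big)=\hom_\E(jy,gx)\simeq(gx)(y).
\]
Since $\B_X(x,y)=(tx)(y)$, formula \eqref{eq:cross} becomes
\[
\B_{[X,\Hyp(\E)]}\big((f,g),(j,0)\big)\simeq\nat(t,g)\simeq\hom\big((f,g),(0,t)\big),
\]
naturally in $(f,g)$. Thus the dual of $(j,0)$ is $(0,t)$.

On the other hand, $(j,0)$ is the image of $(\id_\C,0)$ under
\[
[X,\Hyp(j)]\colon[X,\Hyp(\C)]\longrightarrow[X,\Hyp(\E)],\qquad(f,g)\longmapsto(jf,jg).
\]
This functor is Poincaré by hypothesis and Example~\ref{ex:hyp}, so its essential image is closed under the duality. It therefore contains $(0,t)$, which means that $t$ factors through $j$. Hence $X$ is non-degenerate.

Now put $Z=\Hyp(\C)$. By Proposition~\ref{prop:internal}\,\ref{int:nondeg}, the double dual of an object $h$ of $[X,Z]$ is
\[
\D_Z\D_Z\op\,h\,\D_X\D_X\op\simeq h\,\D_X\D_X\op .
\]
As $[X,Z]$ is Poincaré, this is equivalent to $h$. Taking $h=(\id_\C,0)$ gives $\D_X\D_X\op\simeq\id_\C$, so $X$ is Poincaré.
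\end{proof}

\subsection{Tensor products and colimits}\label{sub:formal}

The rest of the argument is formal.

\begin{proof}[Proof of part \ref{main:poincare} of the main theorem]
Write $\mathbf 1$ for the unit of $\Cath$, and let $X$ and $Y$ be Poincaré. The functors
\[
[\mathbf 1,-]\simeq\id\qquad\text{and}\qquad[X\otimes Y,-]\simeq[X,[Y,-]]
\]
preserve $\Catp$ by Proposition~\ref{prop:internal}. So $\mathbf 1$ and $X\otimes Y$ are Poincaré by Theorem~\ref{thm:detection}.

For Poincaré $Z$, pass to Poincaré objects in the equivalence $[X\otimes Y,Z]\simeq[X,[Y,Z]]$. By Proposition~\ref{prop:internal}, the adjunction equivalence of $\Cath$ restricts to
\begin{equation}\label{eq:adjunction}
\Map_{\Catp}(X\otimes Y,Z)\simeq\Map_{\Catp}(X,[Y,Z]).
\end{equation}
In particular the adjoint $c_X\colon X\to[Y,X\otimes Y]$ of the identity is Poincaré. If $v\colon X\to X'$ is a Poincaré functor, then $v\otimes\id_Y$ is adjoint to $c_{X'}\circ v$, and so is Poincaré as well. By symmetry the same holds in the other variable.

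Thus $\Catp$ contains the unit, is closed under tensor products of objects and of morphisms, and contains all equivalences between its objects. The symmetric monoidal structure therefore restricts to $\Catp$. It is closed by \eqref{eq:adjunction}, with the same internal mapping objects.

Finally, $c_X$ sends $x$ to the functor $x\otimes-$ and preserves dualities. By Proposition~\ref{prop:internal}\,\ref{int:nondeg}, this gives a natural equivalence $\D_Xx\otimes y\simeq\D_{X\otimes Y}(x\otimes\D_Yy)$. Replace $y$ by $\D_Yy$. The universal property of the tensor product in $\Catx$ then gives $\D_{X\otimes Y}\simeq\D_X\otimes\D_Y$.
\end{proof}

\begin{proof}[Proof of part \ref{main:limits} of the main theorem]
Limits were treated in Proposition~\ref{prop:limits}. Let $(X_k)_k$ be a small diagram in $\Catp$, and let $X$ be its colimit in $\Cath$, with structure maps $i_k\colon X_k\to X$. Then
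\[
[X,Z]\simeq\lim\nolimits_k\,[X_k,Z],
\]
naturally in $Z$. If $Z$ is Poincaré, the right hand side is the limit of a diagram in $\Catp$ by Proposition~\ref{prop:internal}. So $[X,Z]$ and its projections are Poincaré by Proposition~\ref{prop:limits}. If $v\colon Z\to Z'$ is Poincaré, the composite of $[X,v]$ with the $k$-th projection agrees with the Poincaré functor
\[
[X,Z]\longrightarrow[X_k,Z]\xrightarrow{[X_k,v]}[X_k,Z'].
\]
Hence $[X,v]$ is Poincaré, again by Proposition~\ref{prop:limits}. Theorem~\ref{thm:detection} now shows that $X$ is Poincaré.

Let $w\colon X\to Z$ be a hermitian functor to a Poincaré $\infty$-category. It is Poincaré if and only if it is a Poincaré object of $[X,Z]$. By Proposition~\ref{prop:limits} this holds if and only if each $w\circ i_k$ is a Poincaré object of $[X_k,Z]$, that is, a Poincaré functor. Taking $w=\id_X$ shows that the $i_k$ are Poincaré, so the colimit cocone lies in $\Catp$. For general $w$ we find that the equivalence $\Map_{\Cath}(X,Z)\simeq\lim_k\Map_{\Cath}(X_k,Z)$ restricts to an equivalence
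\[
\Map_{\Catp}(X,Z)\simeq\lim\nolimits_k\Map_{\Catp}(X_k,Z).
\]
So $X$ is the colimit in $\Catp$.
\end{proof}

\begin{thebibliography}{CDH+26}

\bibitem[BGT13]{BGT} A.~J. Blumberg, D.~Gepner and G.~Tabuada, \emph{A universal characterization of higher algebraic K-theory}, Geom. Topol. \textbf{17} (2013), 733--838.

\bibitem[CDH+23]{CDH} B.~Calmès, E.~Dotto, Y.~Harpaz, F.~Hebestreit, M.~Land, K.~Moi, D.~Nardin, T.~Nikolaus and W.~Steimle, \emph{Hermitian K-theory for stable $\infty$-categories I: Foundations}, Selecta Math. (N.S.) \textbf{29} (2023), arXiv:2009.07223.

\bibitem[CDH+26]{CDH4} B.~Calmès, E.~Dotto, Y.~Harpaz, F.~Hebestreit, M.~Land, K.~Moi, D.~Nardin, T.~Nikolaus and W.~Steimle, \emph{Hermitian K-theory for stable $\infty$-categories IV: Karoubi-Grothendieck-Witt theory}, arXiv:2611.13248.

\bibitem[Day72]{Day} B.~Day, \emph{A reflection theorem for closed categories}, J. Pure Appl. Algebra \textbf{2} (1972), 1--11.

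\bibitem[Gla16]{Gla} S.~Glasman, \emph{Day convolution for $\infty$-categories}, Math. Res. Lett. \textbf{23} (2016), 1369--1385.

\bibitem[HSV19]{HSV19} H.~Heine, M.~Spitzweck and P.~Verdugo, \emph{Real K-theory for Waldhausen infinity categories with genuine duality}, arXiv:1911.11682.

\bibitem[HSV26]{HSV26} H.~Heine, M.~Spitzweck and P.~Verdugo, \emph{A multiplicative universal property for real algebraic K-theory}, arXiv:2609.26741.

\bibitem[Lur09]{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. \textbf{170}, Princeton University Press, 2009.

\bibitem[Lur11]{Lur11} J.~Lurie, \emph{Algebraic L-theory and surgery}, lecture notes, Harvard University, 2011.

\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher algebra}, version of September 2017.

\bibitem[NS18]{NS} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018), 203--409.

\bibitem[Win26]{Win} C.~Winges, \emph{Hinich's model for Day convolution revisited}, Bull. Lond. Math. Soc. (2026), doi:10.1112/blms.70283.

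\end{thebibliography}

\end{document}
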